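\documentclass[12pt]{amsart}

\title[Counting $a$-numbers in characteristic three]{An elementary count of hyperelliptic curves with given $a$-number in characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cPe}{\mathcal{P}_{\epsilon}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dX}{\,\mathrm{d}X}

\begin{document}

\begin{abstract}
Garton, Thunder and Weir found the exact distribution of the $a$-numbers of the curves $Y^2=f(X)$, where $f$ runs over the monic cubefree polynomials of a given degree over a finite field of characteristic three. Their proof uses the geometry of numbers of function fields. We give a short proof that uses only polynomial algebra once the Cartier operator has been written down. The $a$-number is the dimension of a space of solutions $Q$ of $(fQ)''=0$. A Wronskian shows that at most one of these is monic and cubefree, and interpolation counts the $f$ belonging to each such $Q$. The sum over $Q$ telescopes to a single formula, valid in every degree.
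\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $q$ be a power of $3$, and let $K$ be an algebraic closure of the finite field $\Fq$. The \emph{$a$-number} of a smooth projective curve $C$ over $\Fq$ is
\[
a(C)=\dim_K\Hom\big(\alpha_3,\Jac(C)_K[3]\big),
\]
where $\alpha_3$ is the kernel of Frobenius on the additive group. It vanishes exactly when $C$ is ordinary. We are interested in how often each value occurs among hyperelliptic curves.

Given a monic cubefree $f\in\Fq[X]$, write $H_f$ for the curve $Y^2=f(X)$ and $a(H_f)$ for the $a$-number of its smooth projective model. (When $f$ is a square this model is a pair of projective lines, and $a(H_f)=0$.) In the notation of \cite{GTW}, for $g\ge0$ and $\epsilon\in\{1,2\}$ we let $\cPe(g)$ be the set of monic cubefree polynomials of degree $2g+\epsilon$, and we put
\[
\mu_{\epsilon,g}(a)=\frac{|\{f\in\cPe(g)\mid a(H_f)=a\}|}{|\cPe(g)|}.
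\]
It turns out to be easier to compute the tails
\[
\tau_{\epsilon,g}(a)=\frac{|\{f\in\cPe(g)\mid a(H_f)\ge a\}|}{|\cPe(g)|}.
\]
Square brackets denote the integer part, primes denote derivatives with respect to $X$, and $\deg 0=-\infty$.

\subsection{Main results}\label{results}

The following two statements are proved in Section~\ref{proofs}.

\begin{thm}\label{tails}
Let $g\ge0$ and $\epsilon\in\{1,2\}$, and set $r=[(g+\epsilon-1)/3]$ and $s=[(g+2)/3]$. For every integer $a\ge1$,
\[
\tau_{\epsilon,g}(a)=
\begin{cases}
q^{-2a+1}&\text{if $a\le r$,}\\
q^{-2a+1}/(1+q^{-1})&\text{if $r<a\le s$,}\\
0&\text{if $a>s$.}
\end{cases}
\]
\end{thm}

Taking differences gives the main theorem of Garton, Thunder and Weir in full.

\begin{cor}[{\cite[Theorem 1.1.1]{GTW}}]\label{distribution}
The nonzero values of $\mu_{\epsilon,g}$ are as follows.
\begin{enumerate}
\item If $g=0$, then $\mu_{\epsilon,g}(0)=1$.
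\item Let $g\ge1$, with either $g\equiv0\pmod 3$, or $g\equiv2\pmod 3$ and $\epsilon=2$. Then
\[
\mu_{\epsilon,g}(a)=
\begin{cases}
1-q^{-1}&\text{if $a=0$,}\\
q^{-2a+1}(1-q^{-2})&\text{if $0<a<[(g+1)/3]$,}\\
q^{-2a+1}&\text{if $a=[(g+1)/3]$.}
\end{cases}
\]
\item Let either $g\equiv1\pmod 3$, or $g\equiv2\pmod 3$ and $\epsilon=1$. For $g\le2$ we have $\mu_{\epsilon,g}(0)=q/(q+1)$ and $\mu_{\epsilon,g}(1)=1/(q+1)$. For $g>3$ we have
\[
\mu_{\epsilon,g}(a)=
\begin{cases}
1-q^{-1}&\text{if $a=0$,}\\
q^{-2a+1}(1-q^{-2})&\text{if $0<a<[(g-1)/3]$,}\\
q^{-2a+1}(1+q^{-1}-q^{-2})/(1+q^{-1})&\text{if $a=[(g-1)/3]$,}\\
q^{-2a+1}/(1+q^{-1})&\text{if $a=[(g-1)/3]+1$.}
\end{cases}
\]
\end{enumerate}
\end{cor}

\subsection{Previous work}\label{previous}

Cais, Ellenberg and Zureick-Brown \cite{CEZB} compared the $a$-numbers of curves with those of random $p$-divisible groups. Their data suggested that in characteristic three a hyperelliptic curve of large genus is ordinary with probability $1-q^{-1}$, which is not what their model predicts. Corollary~\ref{distribution} confirms this value for the family of cubefree $f$. The corresponding limit for squarefree $f$ is conjectured in \cite{GTW} and is not treated here.

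The proof in \cite{GTW}, which is the only earlier one we know, starts from Elkin's formula \cite{Elkin} for the Cartier operator. Each polynomial is split into three components according to its exponents modulo $3$, so that $f$ determines a plane in $\Fq(X)^3$. Minkowski's theorem relates $a(H_f)$ to a line of least height in this plane. The planes through a given line are then counted with Thunder's twisted adelic heights and their Riemann--Roch spaces \cite{Thunder}. Since height determines degree only up to three possibilities, these counts must be refined according to which components have the largest degree, and the theorem is assembled from six cases.

We owe our overall plan to that paper: the kernel of the Cartier operator is generated by one polynomial $Q$, and one counts the $f$ that belong to each $Q$. Our Lemma~\ref{cartier} and Proposition~\ref{unique} are versions of Proposition~2.1.6 and Theorem~2.2.3 there. What changes is the way both steps are proved. We keep the polynomials whole and work with the equation $(fQ)''=0$. A Wronskian then replaces Minkowski's theorem, and interpolation at the roots of $Q$ replaces the theory of heights. Because we use degrees throughout, neither the refined counts nor the six cases arise.

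The individual tools are classical. Bounding the degree of a Wronskian to force its vanishing is familiar from the Mason--Stothers theorem (see \cite{Snyder}), and Lemma~\ref{sieve} is the usual sieve for power-free polynomials (compare \cite[Proposition 2.3]{Rosen}). Counting structured matrices through their kernel vectors also appears in work on Hankel matrices by Elkies \cite{Elkies} and by Dwivedi and Grinberg \cite{DG}. We quote without proof only the two standard facts recalled in Section~\ref{cartiersec}, and we use no result of \cite{GTW}.

\subsection{Organization}\label{organization}

Section~\ref{prelim} attaches to each $f$ with $a(H_f)>0$ a unique cubefree polynomial $Q$, whose degree determines the $a$-number. Section~\ref{counting} counts the $f$ attached to a given $Q$. Section~\ref{proofs} sums over $Q$.

\section{Preliminary results}\label{prelim}

All polynomials have coefficients in $\Fq$. Since $\Fq$ is perfect of characteristic three, the cubes in $\Fq[X]$ are the polynomials in $X^3$, and these are the polynomials with derivative zero. In particular $(uh^3)''=u''h^3$ for all $u$ and $h$. For $f\in\cPe(g)$ we study the $\Fq$-vector space
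\[
V_f=\{Q\in\Fq[X]\mid \deg Q<g,\ (fQ)''=0\}.
\]

\subsection{The Cartier operator and \textit{a}-numbers}\label{cartiersec}

Let $C$ be the smooth model of $y^2=f_1(X)$, where $f_1$ is squarefree of degree $2g_1+\epsilon\ge1$. We need two facts about differentials on $C$, which may be taken over the perfect field $\Fq$.
\begin{itemize}
\item The holomorphic differentials are the $R\dX/y$, where $R$ is a polynomial with $\deg R<g_1$ (see \cite{Yui}).
\item The $a$-number $a(C)$ is the dimension of the space of holomorphic differentials killed by the Cartier operator $\cC$ (see \cite[Section 5]{Oda} or \cite[5.2.8]{LO}). This operator is defined, for functions $z_0,z_1,z_2$ on $C$, by
\[
\cC\big((z_0^3+z_1^3X+z_2^3X^2)\dX\big)=z_2\dX.
\]
\end{itemize}

\begin{lemma}\label{cartier}
For every $f\in\cPe(g)$ we have $a(H_f)=\dim V_f$.
\end{lemma}

\begin{proof}
Write $f=f_1f_2^2$ with $f_1,f_2$ monic, squarefree and coprime. At a root $\alpha\in K$ of $f_2$ we have $f(\alpha)=f'(\alpha)=0$ and $f''(\alpha)\ne0$, so $(fQ)''(\alpha)=f''(\alpha)Q(\alpha)$ vanishes only if $Q(\alpha)=0$. Hence $f_2$ divides every $Q\in V_f$. If $f_1=1$, then $\deg f_2>g$ and so $V_f=0$, as required.

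Otherwise put $y=Y/f_2$, so that $y^2=f_1$ and $g_1=g-\deg f_2$. The holomorphic differentials are then the $Q\dX/Y$ with $\deg Q<g$ and $f_2\mid Q$. Write $fQ=c_0^3+c_1^3X+c_2^3X^2$ with $c_i\in\Fq[X]$. Then
\[
\cC\Big(\frac{Q\dX}{Y}\Big)=\cC\Big(\frac{fQ\dX}{Y^3}\Big)=\frac{c_2\dX}{Y}
\qquad\text{and}\qquad (fQ)''=2c_2^3.
\]
Thus $Q\mapsto Q\dX/Y$ identifies $V_f$ with the holomorphic differentials killed by $\cC$.
\end{proof}

\subsection{Wronskians and \textit{a}-numbers}\label{wronskians}

\begin{lemma}\label{cubes}
If $u$ is cubefree and $(u^2v)'=0$, then $v=uh^3$ for some polynomial $h$.
\end{lemma}

\begin{proof}
We have $u^2v=t^3$ for some polynomial $t$. For each irreducible $P$, the inequalities $3\ord_Pt\ge2\ord_Pu$ and $\ord_Pu\le2$ force $\ord_Pt\ge\ord_Pu$. So $u\mid t$, and we take $h=t/u$.
\end{proof}

\begin{prop}\label{unique}
Let $f\in\cPe(g)$ and $a\ge1$. The number of monic cubefree $Q$ with
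\[
(fQ)''=0\qquad\text{and}\qquad\deg Q\le g+2-3a
\]
is one if $a(H_f)\ge a$, and zero otherwise.
\end{prop}

\begin{proof}
Any such $Q$ lies in $V_f$, so by Lemma~\ref{cartier} we may assume $V_f\ne0$. Removing the cube factors from a monic element of $V_f$ gives a monic cubefree $Q\in V_f$. Take any $R\in V_f$ and let $W=QR'-Q'R$. Then $f^2W=(fQ)(fR)'-(fQ)'(fR)$, and so
\[
(f^2W)'=(fQ)(fR)''-(fQ)''(fR)=0.
\]
By Lemma~\ref{cubes}, $f$ divides $W$. But $\deg W<2g<\deg f$, so $W=0$. Now $(Q^2R)'=QW=0$, and Lemma~\ref{cubes} shows that $R$ is $Q$ times a cube.

Conversely, every $Qh^3$ of degree less than $g$ lies in $V_f$. Therefore $Q$ is the only monic cubefree element of $V_f$, and the $X^{3j}Q$ of degree less than $g$ form a basis. In particular, $\dim V_f\ge a$ if and only if $\deg Q+3(a-1)\le g-1$.
\end{proof}

\section{Counting polynomials}\label{counting}

For $N\ge0$, let $w(N)$ be the number of monic $F$ of degree $N$ with $F''=0$. This condition says that $F$ has no term $X^i$ with $i\equiv2\pmod3$. Hence
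\begin{equation}\label{w}
w(3j)=q^{2j},\qquad w(3j+1)=q^{2j+1},\qquad w(3j+2)=0.
\end{equation}
In particular, $w(N)=q^2w(N-3)$ for $N\ge3$.

\subsection{Sieving and interpolation}\label{tools}

\begin{lemma}\label{sieve}
Let $S$ be a set of monic polynomials such that, for all monic $u$ and $h$, we have $uh^3\in S$ if and only if $u\in S$. Let $M_n$ be the number of elements of $S$ of degree $n$, with $M_n=0$ for $n<0$. Then $S$ has exactly $M_n-qM_{n-3}$ cubefree elements of degree $n$.
\end{lemma}

\begin{proof}
Call the number in question $M_n^*$. Each monic polynomial is uniquely $uh^3$ with $u,h$ monic and $u$ cubefree. So $M_n=\sum_{j\ge0}q^jM^*_{n-3j}=M_n^*+qM_{n-3}$.
\end{proof}

For instance, the number of all monic cubefree polynomials of degree $d$ is
\begin{equation}\label{b}
b_d=\begin{cases}q^d&\text{if $0\le d\le2$,}\\ q^d(1-q^{-2})&\text{if $d\ge3$.}\end{cases}
\end{equation}

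\begin{lemma}\label{interpolate}
Let $Q$ be cubefree of degree $d$ and let $N\ge3d$. Then $Q$ divides exactly $q^{-d}w(N)$ of the monic polynomials $F$ of degree $N$ with $F''=0$.
\end{lemma}

\begin{proof}
Let $Q_0$ be the product of the distinct monic irreducible factors of $Q$. Cubing is bijective on $\Fq[X]/(Q_0)$, which is a product of finite fields of characteristic three. Given any polynomial $R$, we can therefore choose first $B$ and then $A$, both of degree less than $d$, with
\[
B^3\equiv R'\pmod{Q_0}\qquad\text{and}\qquad A^3\equiv R-XB^3\pmod{Q_0}.
\]
Put $G=A^3+XB^3$. Then $G'=B^3$, so $G-R$ and its derivative vanish at every root of $Q$. These roots are at most double, whence $G\equiv R\pmod Q$.

Since $G''=0$ and $\deg G<3d\le N$, the map $F\mapsto F+G$ permutes the monic $F$ of degree $N$ with $F''=0$. It carries those congruent to $0$ modulo $Q$ onto those congruent to $R$. So each of the $q^d$ residue classes contains equally many of them.
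\end{proof}

\subsection{The main counting result}\label{maincount}

\begin{prop}\label{fibre}
Let $Q$ be monic and cubefree of degree $d$, and let $n\ge2d+3$. The number of monic cubefree $f$ of degree $n$ with $(fQ)''=0$ is
\[
(1-q^{-1})\,q^{-d}\,w(n+d).
\]
\end{prop}

\begin{proof}
The set of all monic $f$ with $(fQ)''=0$ satisfies the hypothesis of Lemma~\ref{sieve}. Applying Lemma~\ref{interpolate} to $F=fQ$ shows that it has $q^{-d}w(m+d)$ elements of each degree $m\ge2d$. We may take $m=n$ and $m=n-3$, so the required number is
\[
q^{-d}\big(w(n+d)-q\,w(n+d-3)\big)=(1-q^{-1})\,q^{-d}\,w(n+d).\qedhere
\]
\end{proof}

\section{The distribution of \textit{a}-numbers}\label{proofs}

\subsection{Summing over the kernel polynomial}

\begin{proof}[Proof of Theorem~\ref{tails}]
If $g=0$, then $V_f=0$ for every $f$ and $r=s=0$, so the theorem holds. Let $g\ge1$, and put $n=2g+\epsilon$ and $D=g+2-3a$.

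By Proposition~\ref{unique}, the number of $f\in\cPe(g)$ with $a(H_f)\ge a$ equals the number of pairs $(f,Q)$ of monic cubefree polynomials with $\deg f=n$, $\deg Q\le D$ and $(fQ)''=0$. For $d\le D$ we have $d\le g-1$, and hence $n\ge2d+3$. So Proposition~\ref{fibre} applies to every such $Q$. Dividing by $|\cPe(g)|=q^n(1-q^{-2})$, we obtain
\begin{equation}\label{sum}
\tau_{\epsilon,g}(a)=\frac{q^{-n}}{1+q^{-1}}\sum_{0\le d\le D}b_d\,q^{-d}\,w(n+d).
\end{equation}

By \eqref{w} and \eqref{b}, the summand is $w(n+d)$ for $d\le2$ and $w(n+d)-w(n+d-3)$ for $d\ge3$. The sum therefore telescopes to the sum of $w(n+d)$ over the nonnegative $d$ in $\{D,D-1,D-2\}$. For either value of $\epsilon$, these three integers and their contributions are as follows, by \eqref{w}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|c}
d&n+d&w(n+d)\text{ if }d\ge0\\ \hline
g+2-3a&3(g-a+1)+\epsilon-1&q^{n-2a+1}\\
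g+\epsilon-1-3a&3(g-a)+2\epsilon-1&q^{n-2a}\\
g+2-\epsilon-3a&3(g-a)+2&0
\end{array}
\]
The first $d$ is nonnegative exactly when $a\le s$, and the second exactly when $a\le r$. Since $r\le s$, the sum in \eqref{sum} equals $q^{n-2a+1}(1+q^{-1})$ if $a\le r$, equals $q^{n-2a+1}$ if $r<a\le s$, and vanishes if $a>s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{distribution}]
In case (1) we have $r=s=0$. In case (2) we have $r=s=[(g+1)/3]\ge1$. In case (3) we have $r=[(g-1)/3]$ and $s=r+1$, with $r=0$ exactly when $g\le2$. Now substitute Theorem~\ref{tails} and $\tau_{\epsilon,g}(0)=1$ into
\[
\mu_{\epsilon,g}(a)=\tau_{\epsilon,g}(a)-\tau_{\epsilon,g}(a+1).\qedhere
\]
\end{proof}

\begin{example}
The case $g=2$, $\epsilon=1$ can be checked by hand. Let $f=X^5+t_4X^4+\dots+t_0$. The coefficients of $X^2$ and $X^5$ in $fQ$ show that $(fQ)''=0$ has a nonzero solution of degree at most one exactly when $t_1=t_2t_4$. There are $q^4$ such $f$, and they include all $q^3$ monic quintics $(X^3+t)(X^2+t_4X+t_3)$ that are not cubefree. Hence $\tau_{1,2}(1)=(q^4-q^3)/(q^5-q^3)=1/(q+1)$, in agreement with Theorem~\ref{tails}.
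\end{example}

\end{document}
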